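\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\frg{\mathfrak{g}}
\newcommand\frh{\mathfrak{h}}
\newcommand\VV{\mathbb{V}}
\newcommand\HH{\mathcal{H}}
\newcommand\rk{\operatorname{rk}}
\newcommand\tr{\operatorname{tr}}
\newcommand\mon{\overline{\operatorname{M}}_{0,n}}
\newcommand\mo{\operatorname{M}_{0,n}}
\newcommand\mone{\operatorname{M}'}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Wronskians and conformal block divisors]{Wronskians and rank-level relations among conformal block divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mukhopadhyay's rank-level relations in $\operatorname{Pic}(\mon)$. Each relation is read off from the divisor of one section, a product of Wronskians of the Knizhnik--Zamolodchikov equations. The proof uses neither rank-level duality nor a formula for Chern classes.
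\end{abstract}
\maketitle

\section{Introduction}
A simple Lie algebra $\frg$, a positive integer $\ell$ and an $n$-tuple $\vec\lambda$ in the set $P_\ell(\frg)$ of dominant integral weights of level $\ell$ determine a vector bundle of covacua $\VV_{\vec\lambda}(\frg,\ell)$ on $\mon$ (see \cite{TUY,F}). Its first Chern class is called a conformal block divisor. S.~Mukhopadhyay \cite{Mu} found linear relations among the divisors of the three Lie algebras in a conformal embedding $\frg_1\oplus\frg_2\to\frg$.

Two arguments appear in \cite{Mu}. The first finds the divisor of the determinant of the rank-level duality map, using the compatibility of that map with sewing \cite{BP}. It needs the additional hypothesis that the map is non-degenerate. The second proves the full theorem from N.~Fakhruddin's Chern class formula \cite{F}, rewritten with psi classes by a lemma of G.~Farkas and A.~Gibney \cite{FG}.

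Most of the work in the second argument lies in Fakhruddin's formula. Its proof takes the connection of \cite{TUY} for families of curves, determines its dependence on formal coordinates, and uses the computation of its residue on a smoothing of a node. The residues are then converted into Chern classes, either by a formula of Esnault and Verdier or by reduction to four points and Keel's theorem (see \cite[Section 3.1]{BF}). The all-genus formulas of \cite{MOP,MOPPZ} can be used instead. They also rest on the connection of \cite{TUY}, and \cite{MOPPZ} adds Teleman's classification of semisimple cohomological field theories.

In this note we prove the full theorem by writing down a section with the required divisor. From the theory of conformal blocks we quote only local freeness and factorization, which are already needed to state the theorem.

\subsection{Statement of the result}
We work over $\mathbb C$ and take $n\geq4$. Invariant forms are normalized so that long roots have square length $2$. For $\lambda\in P_\ell(\frg)$ the trace anomaly is
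$$\Delta_\lambda=\frac{(\lambda,\lambda+2\rho)}{2(g^*+\ell)},$$
where $g^*$ is the dual Coxeter number. The algebra and the level will be clear from the weight. We write $\lambda^*$ for the highest weight of the dual representation.

\subsubsection{Conformal embeddings}
Let $\frg_1\oplus\frg_2\subset\frg$, with all three algebras simple, and suppose that the form of $\frg$ restricts to $\ell_k$ times the form of $\frg_k$. We assume that the embedding is conformal: the Sugawara central charges of $(\frg_1,\ell_1)$ and $(\frg_2,\ell_2)$ add up to that of $(\frg,1)$. By \cite{KW}, each level one integrable module $\HH_\Lambda(\frg)$ is then a finite direct sum of modules $\HH_\lambda(\frg_1)\otimes\HH_\mu(\frg_2)$ of level $(\ell_1,\ell_2)$, and for each pair that occurs
$$n^\Lambda_{\lambda,\mu}:=\Delta_\lambda+\Delta_\mu-\Delta_\Lambda$$
is a non-negative integer. Let $\widetilde B(\Lambda)$ be the set of these pairs. Choose Cartan subalgebras $\frh_1\oplus\frh_2\subset\frh$, and let $Q_1,Q_2,Q$ be the root lattices. Let $P^\Lambda_{\ell_k}(\frg_k)$ consist of the weights in $P_{\ell_k}(\frg_k)$ congruent to $\Lambda|_{\frh_k}$ modulo $Q_k$.

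\subsubsection{The relations}
Fix $\vec\Lambda\in P_1(\frg)^n$, $\vec\lambda\in P_{\ell_1}(\frg_1)^n$ and $\vec\mu\in P_{\ell_2}(\frg_2)^n$. The first assumption of \cite{Mu} is:
\begin{enumerate}
\item[(1)] $\VV_{\vec\Lambda}(\frg,1)$ has rank one, $\VV_{\vec\lambda}(\frg_1,\ell_1)$ and $\VV_{\vec\mu}(\frg_2,\ell_2)$ have the same rank $r$, and $(\lambda_j,\mu_j)\in\widetilde B(\Lambda_j)$ for all $j$.
\end{enumerate}
The boundary divisors $D_{A,A^c}=D_{A^c,A}$ of $\mon$ correspond to partitions of $\{1,\dots,n\}$ into two parts of size at least two. Write $\vec\lambda_A=(\lambda_a)_{a\in A}$. By (1) and factorization, there is exactly one $\Lambda\in P_1(\frg)$, depending on $A$, for which $\VV_{\vec\Lambda_A,\Lambda}(\frg,1)$ and $\VV_{\vec\Lambda_{A^c},\Lambda^*}(\frg,1)$ are both non-zero, and both then have rank one. For each boundary divisor, and at least one of its two labels $A$, we assume:
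\begin{enumerate}
\item[(2)] $\widetilde B(\Lambda)\subset P^\Lambda_{\ell_1}(\frg_1)\times P^\Lambda_{\ell_2}(\frg_2)$ contains the graph of a bijection $f_\Lambda:P^\Lambda_{\ell_1}(\frg_1)\to P^\Lambda_{\ell_2}(\frg_2)$.
\item[(3)] Whenever $\mu=f_\Lambda(\lambda)$,
\begin{align*}
\rk\VV_{\vec\lambda_A,\lambda}(\frg_1,\ell_1)&=\rk\VV_{\vec\mu_A,\mu}(\frg_2,\ell_2),\\
\rk\VV_{\vec\lambda_{A^c},\lambda^*}(\frg_1,\ell_1)&=\rk\VV_{\vec\mu_{A^c},\mu^*}(\frg_2,\ell_2).
\end{align*}
\end{enumerate}
Summing over the pairs $(\lambda,\mu)$ in (3), put
$$b_{A,A^c}=\sum n^\Lambda_{\lambda,\mu}\,\rk\VV_{\vec\lambda_A,\lambda}(\frg_1,\ell_1)\,\rk\VV_{\vec\lambda_{A^c},\lambda^*}(\frg_1,\ell_1).$$
Let $\mathbb L_j$ be the cotangent line bundle at the $j$-th marked point, and let $\psi_j=c_1(\mathbb L_j)$.

\begin{theorem}[Mukhopadhyay]\label{main}
Under assumptions {\rm(1)--(3)}, the equality
\begin{multline*}
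c_1(\VV_{\vec\lambda}(\frg_1,\ell_1))+c_1(\VV_{\vec\mu}(\frg_2,\ell_2))\\
=r\Big(c_1(\VV_{\vec\Lambda}(\frg,1))+\sum_{j=1}^n n^{\Lambda_j}_{\lambda_j,\mu_j}\psi_j\Big)-\sum_{\{A,A^c\}}b_{A,A^c}[D_{A,A^c}]
\end{multline*}
holds in $\operatorname{Pic}(\mon)$. The last sum counts each boundary divisor once.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.2]{Mu}, where the last sum is taken over $|A|\leq n/2$ with a factor $\frac12$ when $|A|=n/2$. There the inclusion in (2) is stated just before the assumptions, and the pairs in $\widetilde B(\Lambda)$ are written as $(\lambda,f_\Lambda(\lambda))$ both in (3) and in the proof. Assumption (2) is printed there for $|A|>2$ and used for every boundary divisor. For $n\geq5$ every boundary divisor has a label of that size.
\end{remark}

\subsection{Idea of the proof}
In genus zero, conformal blocks are linear forms on a fixed finite dimensional space, and locally they have a basis of solutions of the Knizhnik--Zamolodchikov (KZ) equations. Let $w_1,w_2,w$ be the Wronskians of such bases for $\frg_1,\frg_2,\frg$. Each is multivalued and depends on a coordinate on $\mathbb P^1$. In $w_1w_2/w^r$ the fractional exponents cancel. Liouville's formula expresses the order of this product along a boundary divisor through traces of Casimir operators, and after a twist by cotangent lines the order is $b_{A,A^c}$.

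The product thus takes the place of the determinant of the rank-level duality map in the first argument of \cite{Mu}. A Wronskian never vanishes on $\mo$, so no non-degeneracy hypothesis is needed.

The idea that the KZ equations control conformal block divisors is Fakhruddin's, and our boundary coordinates are essentially those of \cite[Section 3.1]{F}. Determinant arguments of this kind are older in physics: see the Wronskians of S.~Mathur, S.~Mukhi and A.~Sen \cite{MMS} and the determinants of monodromy of C.~Vafa \cite{V}. The two lemmas of Section~\ref{blocks} are classical, and we include their proofs.

\section{Conformal blocks in genus zero}\label{blocks}
In this section and the next, $(\frg,\ell,\vec\lambda)$ is arbitrary. Put $\VV=\VV_{\vec\lambda}(\frg,\ell)$, $r=\rk\VV$ and $\kappa=g^*+\ell$, and let $\VV^\dagger$ be the dual bundle. We use the analytic topology on the open set $\mone\subset\mon$ of curves with at most one node.

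\subsection{Notation and quoted results}
Let $\HH=\bigotimes_i\HH_{\lambda_i}(\frg)$. Its part of degree zero is the finite dimensional $\frg$-module $V=\bigotimes_iV_{\lambda_i}$. We write $X(m)=X\otimes\xi^m$, and a superscript $(i)$ denotes action on the $i$-th factor. The letter $J$ runs over an orthonormal basis of $\frg$. The Casimir operator $\sum_JJ^2$ acts on $V_\lambda$ by $2\kappa\Delta_\lambda$, and we set $\Omega_{ij}=\sum_JJ^{(i)}J^{(j)}$. The Sugawara operator $L_{-1}$ satisfies
\begin{equation}\label{sug}
[L_{-1},X\otimes f]=-X\otimes f',\qquad L_{-1}v=\frac1\kappa\sum_JJ(-1)Jv\quad(v\in V_\lambda).
\end{equation}

Let $(C,p_1,\dots,p_n)$ be in $\mone$, with a formal coordinate at each $p_i$. For $X\in\frg$ and a function $f$ regular off the marked points, put $X[f]=\sum_i(X\otimes f_i)^{(i)}$, where $f_i$ is the expansion of $f$ at $p_i$. A \emph{block} is a linear form $\phi$ on $\HH$ with $\phi\circ X[f]=0$ for all $X$ and $f$. Taking $f=1$ shows that blocks are $\frg$-invariant. We quote two results of \cite{TUY}; see also \cite[Section 2]{F}.

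\smallskip
\noindent\emph{Local freeness.} The spaces of blocks are the fibers of the vector bundle $\VV^\dagger$. The inclusion $V\subset\HH$ induces a map $V\otimes\mathcal O\to\VV$ that does not depend on the formal coordinates.

\smallskip
\noindent\emph{Factorization.} Suppose that $C=C'\cup C''$ has one node, and that the points indexed by $A$ lie on $C'$. Inserting a non-zero invariant of $V_\lambda\otimes V_{\lambda^*}$ at the two branches of the node gives an isomorphism
\begin{equation}\label{fact}
\bigoplus_{\lambda\in P_\ell(\frg)}\VV^\dagger_{\vec\lambda_A,\lambda}|_{C'}\otimes\VV^\dagger_{\vec\lambda_{A^c},\lambda^*}|_{C''}\xrightarrow{\ \sim\ }\VV^\dagger|_C .
\end{equation}
We write $m(\lambda)$ for the dimension of the summand indexed by $\lambda$, so that $\sum_\lambda m(\lambda)=r$.

\begin{lemma}[{\cite[Lemma 2.5]{F}}]\label{gen}
A block that vanishes on $V$ is zero. Hence $V\otimes\mathcal O\to\VV$ is surjective on $\mone$.
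\end{lemma}
\begin{proof}
The part of $\HH$ of degree $d>0$ is spanned by vectors $X(-k)^{(i)}u$ with $k\geq1$ and $\deg u=d-k$. Choose $f$ with principal part $\xi^{-k}$ at $p_i$ and no other pole, constant on the other component of $C$ if there is one. Then $X(-k)^{(i)}u-X[f]u$ involves only degrees less than $d$, and we conclude by induction on $d$.
\end{proof}

\subsection{The KZ equations}
A \emph{coordinate} $z$ over an open set $U\subset\mo$ is an identification of the universal curve with $U\times\mathbb P^1$ in which the marked points are finite. Their positions are holomorphic functions $z_1,\dots,z_n$ on $U$.

\begin{lemma}[\cite{KZ,TUY}]\label{kzlemma}
Given a coordinate, $\VV^\dagger$ has local frames $\phi_1,\dots,\phi_r$ consisting of solutions of
\begin{equation}\label{kz}
d\phi(v)=\frac1\kappa\sum_{i<j}\phi(\Omega_{ij}v)\,d\log(z_i-z_j)\qquad(v\in V).
\end{equation}
Such a frame is unique up to a constant matrix.
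\end{lemma}
\begin{proof}
For existence we may treat the $z_i$ as independent variables and then pull back to $U$. Use the formal coordinates $z-z_i$, and put $\partial_i=\partial/\partial z_i$ and $T_i=L_{-1}^{(i)}$. For $f=(z-z_j)^{-k}$ with $k\geq0$, the chain rule and \eqref{sug} give
$$\partial_i(X[f])=X[\partial_if]-[T_i,X[f]].$$
If $\phi$ is a holomorphic family of blocks, differentiating $\phi\circ X[f]=0$ therefore shows that $\nabla_i\phi=\partial_i\phi-\phi\circ T_i$ is again a family of blocks. The $T_i$ are constant and commute, so $\nabla$ is a flat connection on $\VV^\dagger$ and has local horizontal frames. For $v\in V$, formula \eqref{sug} and the block condition for $f=1/(z-z_i)$ give
$$\phi(T_iv)=\frac1\kappa\sum_{j\neq i}\frac{\phi(\Omega_{ij}v)}{z_i-z_j}.$$
Thus horizontal sections satisfy \eqref{kz}. Uniqueness follows from Lemma~\ref{gen}, since a solution of the linear system \eqref{kz} is determined by its value at one point.
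\end{proof}

\section{The Wronskian}
We call $w=\phi_1\wedge\dots\wedge\phi_r$ the \emph{Wronskian} for the coordinate $z$. It is a local generator of $\det\VV^\dagger$ on $\mo$, defined up to a non-zero constant. Equalities between Wronskians are meant locally and up to such constants, so the branches of fractional powers do not matter.

\subsection{Change of coordinate}
Any other coordinate is $\sigma(z)$ for a holomorphic family $\sigma$ of M\"obius transformations.

\begin{lemma}\label{mobius}
The Wronskian for $\sigma(z)$ is $w\prod_i\sigma'(z_i)^{-r\Delta_{\lambda_i}}$.
\end{lemma}
\begin{proof}
We have $(\sigma(z_i)-\sigma(z_j))^2=\sigma'(z_i)\sigma'(z_j)(z_i-z_j)^2$, and $\frg$-invariance gives $\sum_{j\neq i}\phi(\Omega_{ij}v)=-2\kappa\Delta_{\lambda_i}\phi(v)$. So the change of coordinate adds $-\phi(v)\sum_i\Delta_{\lambda_i}\,d\log\sigma'(z_i)$ to the right side of \eqref{kz}. This multiplies each $\phi_k$ by $\prod_i\sigma'(z_i)^{-\Delta_{\lambda_i}}$.
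\end{proof}

\subsection{Order along a boundary divisor}
Near a point of $D_{A,A^c}\cap\mone$, place the marked points at
\begin{equation}\label{chart}
z_a=tx_a\quad(a\in A),\qquad z_b=x_b\quad(b\in A^c),
\end{equation}
where the $x_a$ are distinct and the $x_b$ are distinct and non-zero. Hold two of the $x_a$ and two of the $x_b$ fixed. The remaining $x_j$, together with $t$, parametrize a small polydisc $U\subset\mone$ in which $D_{A,A^c}$ has equation $t=0$. The universal curve is the blow-up of $U\times\mathbb P^1$ along $t=z=0$, and $z/t$ is a coordinate on the component carrying $A$. In particular, over $U$,
\begin{equation}\label{cot}
t^{-1}dz|_{p_a}\text{ generates }\mathbb L_a,\qquad dz|_{p_b}\text{ generates }\mathbb L_b.
\end{equation}

\begin{lemma}\label{order}
There is a generator $s$ of $\det\VV^\dagger$ over $U$ such that, off $t=0$, the Wronskian for $z$ is $t^es$, where
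$$e=\sum_{\lambda\in P_\ell(\frg)}m(\lambda)\Delta_\lambda-r\sum_{a\in A}\Delta_{\lambda_a}.$$
\end{lemma}
\begin{proof}
By Lemma~\ref{gen}, for $U$ small there are $v_1,\dots,v_r\in V$ whose classes form a frame of $\VV$ over $U$. In the dual frame, $w$ is the function $\det F$, where $F=(\phi_k(v_l))_{k,l}$. Let $M_{ij}$ be the matrix whose $l$-th column expresses the class of $\Omega_{ij}v_l$ in our frame. It is holomorphic on all of $U$. Equation \eqref{kz} reads $\kappa\,dF=F\sum_{i<j}M_{ij}\,d\log(z_i-z_j)$, so Liouville's formula gives
\begin{equation}\label{liouville}
d\log\det F=\frac1\kappa\sum_{i<j}\tr M_{ij}\;d\log(z_i-z_j).
\end{equation}
By \eqref{chart}, the right side is $\tau\,dt/t$ plus a form holomorphic on $U$, where $\tau=\frac1\kappa\sum\tr M_{aa'}$ and the sum is over $a<a'$ in $A$.

We claim that $\tau=e$ along $t=0$. On $V$ we have
$$R:=\frac1\kappa\sum_{\substack{a,a'\in A\\ a<a'}}\Omega_{aa'}=\frac1{2\kappa}\sum_J\Big(\sum_{a\in A}J^{(a)}\Big)^2-\sum_{a\in A}\Delta_{\lambda_a}.$$
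Let $\phi$ belong to the summand of \eqref{fact} indexed by $\lambda$. Blocks on $C'$ are $\frg$-invariant, so inside $\phi$ we may replace $\sum_{a\in A}J^{(a)}$ by $-J$ acting on the factor $V_\lambda$ at the node. Doing this twice and summing over $J$ produces the Casimir operator of $V_\lambda$. Hence
$$\phi(Rv)=\Big(\Delta_\lambda-\sum_{a\in A}\Delta_{\lambda_a}\Big)\phi(v)\qquad(v\in V).$$
Thus $\phi\mapsto\phi\circ R$ is an endomorphism of $\VV^\dagger|_C\subset V^*$ with trace $e$. Its matrix in the dual frame is the transpose of $\frac1\kappa\sum M_{aa'}$, which proves the claim.

The right side of \eqref{liouville} is therefore $e\,dt/t+\eta$ with $\eta$ holomorphic on $U$. By \eqref{liouville} the form $\eta$ is closed, so $\eta=dq$ for a holomorphic function $q$ on $U$. Then $\det F$ is a constant multiple of $t^e\exp q$.
\end{proof}

\section{Proof of Theorem \ref{main}}
We return to the conformal embedding. Given a boundary divisor $D_{A,A^c}$, let $m_1(\lambda)$ and $m_2(\mu)$ be the dimensions of the summands of \eqref{fact} for $(\frg_1,\vec\lambda)$ and $(\frg_2,\vec\mu)$. If $r=0$ they all vanish and the theorem reads $0=0$, so let $r>0$. Assumptions (2) and (3) are used only in the following count, whose first step is the root lattice argument of \cite[Section 8]{Mu}.

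\begin{lemma}\label{count}
$\sum_\lambda m_1(\lambda)\Delta_\lambda+\sum_\mu m_2(\mu)\Delta_\mu-r\Delta_\Lambda=b_{A,A^c}$.
\end{lemma}
\begin{proof}
We first check that $m_k$ vanishes outside $P^\Lambda_{\ell_k}(\frg_k)$; by symmetry take $k=1$. By (2), all $\frh_1$-weights of $\HH_\Lambda(\frg)$ are congruent modulo $Q_1$. As $\frg$ acts faithfully on this module, each root of $\frg$ is a difference of two of its weights. So restriction maps $Q$ into $Q_1$, and (1) gives $\lambda_a\equiv\Lambda_a|_{\frh_1}$. By Lemma~\ref{gen} a non-zero block gives a non-zero invariant form, so its weights add up to an element of the root lattice. If $m_1(\lambda)\neq0$, it follows that
$$\lambda\equiv-\sum_{a\in A}\lambda_a\equiv-\sum_{a\in A}\Lambda_a|_{\frh_1}\equiv\Lambda|_{\frh_1}\pmod{Q_1}.$$

Now $m_2(f_\Lambda(\lambda))=m_1(\lambda)$ by (3), and $\sum m_1(\lambda)=r$. The left side of the lemma is therefore $\sum m_1(\lambda)(\Delta_\lambda+\Delta_{f_\Lambda(\lambda)}-\Delta_\Lambda)=b_{A,A^c}$.
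\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $n_j=n^{\Lambda_j}_{\lambda_j,\mu_j}$, $B=\sum b_{A,A^c}D_{A,A^c}$ and
$$\mathcal L=\det\VV^\dagger_{\vec\lambda}(\frg_1,\ell_1)\otimes\det\VV^\dagger_{\vec\mu}(\frg_2,\ell_2)\otimes\VV_{\vec\Lambda}(\frg,1)^{\otimes r}\otimes\bigotimes_j\mathbb L_j^{\otimes rn_j}.$$
We must show that $\mathcal L(-B)$ is trivial. Locally on $\mo$, choose a coordinate $z$ and let $w_1,w_2,w$ be the Wronskians for $\vec\lambda,\vec\mu,\vec\Lambda$. Then
$$W=\frac{w_1w_2}{w^r}\prod_j(dz|_{p_j})^{rn_j}$$
is a local generator of $\mathcal L$. By Lemma~\ref{mobius}, replacing $z$ by $\sigma(z)$ multiplies $W$ by each $\sigma'(z_j)$ to the power
$$r\,(n_j-\Delta_{\lambda_j}-\Delta_{\mu_j}+\Delta_{\Lambda_j})=0.$$
So, up to a constant, $W$ does not depend on the coordinate.

Near a point of $D_{A,A^c}\cap\mone$, Lemma~\ref{order} and \eqref{cot} show that $W$ is a generator of $\mathcal L$ multiplied by $t$ to the power
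$$\sum_\lambda m_1(\lambda)\Delta_\lambda+\sum_\mu m_2(\mu)\Delta_\mu-r\Delta_\Lambda+r\sum_{a\in A}(n_a-\Delta_{\lambda_a}-\Delta_{\mu_a}+\Delta_{\Lambda_a}).$$
The last sum is zero, and the rest is $b_{A,A^c}$ by Lemma~\ref{count}.

We have found local generators of $\mathcal L(-B)$, covering $\mone$, whose ratios are locally constant. The variety $\mon$ is smooth, projective and rational, hence simply connected. So is $\mone$, because its complement has codimension at least two. The local generators can therefore be rescaled to agree, and they define a generator $W$ over $\mone$. By Hartogs' theorem $W$ and $W^{-1}$ extend to $\mon$, and by GAGA they are algebraic. Hence $\mathcal L(-B)$ is trivial.
\end{proof}

\begin{remark}
In \cite{Mu}, the integer $b_{A,A^c}$ is interpreted as an order of vanishing when rank-level duality holds. The section $W$ of $\mathcal L$ has divisor exactly $B$ under assumptions (1)--(3) alone.
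\end{remark}

\subsection{An example in type A}
Consider $\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)\to\mathfrak{sl}(4)$, where $\ell_1=\ell_2=2$. Take $n=4$, $\vec\Lambda=(\omega_1,\omega_1,\omega_3,\omega_3)$ and $\lambda_j=\mu_j=\omega_1$. Then $r=2$ and all $n_j$ are zero. Write $z_{ij}=z_i-z_j$, $\alpha=z_{14}z_{23}$ and $\beta=z_{13}z_{24}$. On $\mathbb C^4\otimes\mathbb C^4\otimes(\mathbb C^4)^*\otimes(\mathbb C^4)^*$, let $I$ contract the factors $1,3$ and $2,4$, and let $I'$ contract $1,4$ and $2,3$. Solving \eqref{liouville} and \eqref{kz} gives
$$w_1=w_2=(z_{12}z_{34}\alpha\beta)^{-1/4},\qquad w=(z_{12}z_{34})^{-1/4}(\alpha\beta)^{-3/4}(\alpha I-\beta I').$$
Thus $W=\alpha\beta\,(\alpha I-\beta I')^{-2}$. It depends only on the cross-ratio $\alpha/\beta$, and has simple zeros at the boundary points with $A=\{1,3\}$ and $A=\{1,4\}$. These are the two partitions with $\Lambda=0$, and at each of them the pair $(2\omega_1,2\omega_1)\in\widetilde B(0)$ gives $b_{A,A^c}=1$.

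\end{document}
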